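\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\DeclareMathOperator{\rev}{rev}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Color symmetry and the irreducibility of rooted~chromatic~polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Loehr and Warrington proved that Stanley's chromatic symmetric polynomial
of a connected graph, and a rooted variant of it, are irreducible over $\Q$
once there are enough variables. They also proved that a one-variable
specialization of their rooted chromatic polynomial determines a rooted
tree up to isomorphism. We give short proofs of both theorems by permuting
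colors. For the first, a cyclic shift of $p$ colors, where $p$ is a large
prime, fixes every irreducible factor. Each factor therefore contributes a
factor $p$ to the number of proper $p$-colorings, and that number is not
divisible by $p^2$. For the second, exchanging colors yields one linear
identity, from which we read off both the irreducibility and the inversion
formula needed to rebuild the tree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Rooted Chromatic Polynomials}

The \emph{chromatic polynomial} $\chi_G(k)$ of a graph $G$ counts the ways
to assign one of $k$ colors to each vertex so that neighbors get different
colors. Stanley's \emph{chromatic symmetric polynomial}
$X_G(x_1,\ldots,x_N)$ also records how often each color is
used~\cite{stanley}. Motivated by Stanley's question of whether $X_G$
distinguishes trees, Loehr and Warrington~\cite{LW} studied two variants for
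a rooted graph $G_*$. In $X_0(G_*)$ the root is required to have color $0$,
and in $X_{\neq 0}(G_*)$ it is forbidden to have color $0$.

This paper simplifies the proofs of their two main theorems on these
polynomials. The first~\cite[Theorem~7]{LW} says that $X_G$ and
$X_{\neq 0}(G_*)$ are irreducible over $\Q$ when $G$ is connected and the
number of variables is large. The second~\cite[Theorem~17]{LW} says that
$X_0(T_*;q,q,1,1)$ is a complete invariant of rooted trees. These are
Theorems~\ref{thm:irred} and~\ref{thm:trees} below. The only outside results
we use are the textbook facts on factorization in
Section~\ref{subsec:algebra}. (The part of~\cite{LW} that answers a question
of Pawlowski is independent of these theorems, and we do not revisit it.)

\subsection{Irreducibility from Symmetry}

The original proof of Theorem~\ref{thm:irred} specializes $X_G$ to one
variable, expands the coefficients as sums over induced subgraphs, applies
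Eisenstein's Criterion, and then transfers irreducibility back to many
variables~\cite[Lemmas~9--13]{LW}. We keep one observation from that proof:
if $G$ is connected and $p$ is a large prime, then $p^2$ does not divide
$\chi_G(p)$. We replace the rest by an orbit count (Lemma~\ref{lem:shift}),
which shows that $m$ irreducible factors would force $p^m$ to divide
$\chi_G(p)$. This argument treats both polynomials and all large $N$ at once.
It needs no one-variable specialization, coefficient formula, or transfer
lemma, and it does not use Eisenstein's Criterion.

For Theorem~\ref{thm:trees}, we keep the outline of Loehr and Warrington:
factor the polynomial of a tree, recognize the irreducible factors by
Eisenstein's Criterion at $2$, and pass to the subtrees. Their proof has two
separate ingredients. Irreducibility comes from a theorem on bipartite graphs,
proved by summing chromatic polynomials over pairs of independent
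sets~\cite[Theorem~14]{LW}. The passage to subtrees uses an inversion formula,
derived through the unrooted polynomial~\cite[Proposition~16]{LW}. We obtain
both ingredients from the single identity~\eqref{eq:swap}. That identity is
implicit in~\cite[Proposition~16(a)]{LW}. Our observation is that it also
supplies the Eisenstein conditions, so the theorem on bipartite graphs and all
facts about $\chi_G$ can be dropped from this proof.

\subsection{Related Work}

Tsujie~\cite[Cor.~2.4]{tsujie}, building on Cho and van
Willigenburg~\cite{CvW}, showed that the chromatic symmetric function of a
connected graph has no proper factorization into symmetric functions. The
first step of Lemma~\ref{lem:shift} is a finite counterpart of an argument of
Stanley, recorded by Gillespie, Pappe, and Salois~\cite[Section~3]{GPS}. He
lets permutations act on the finitely many factors of a symmetric function in
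infinitely many variables and concludes that the factors are symmetric. The
second step is the familiar necklace argument for Fermat's Little Theorem.

Unique factorization is a standard way to recover the subtrees of a rooted
tree from a polynomial invariant; see~\cite{ADZ,GM,HT}. Arvind, Datta, Faris,
and Khan~\cite{ADFK} define a different one-variable invariant by a recursion
that is designed to produce Eisenstein polynomials at $2$. Our proof of
Theorem~\ref{thm:trees} shows that the recursion for proper $4$-colorings has
this same feature.

\subsection{Outline of Paper}

Section~\ref{sec:defs} fixes notation and collects background.
Section~\ref{sec:irred} proves the irreducibility theorem and then recovers
the explicit number of variables found in~\cite{LW}. Section~\ref{sec:trees},
which can be read without Section~\ref{sec:irred}, proves the theorem on
rooted trees.

\section{Definitions and Background}
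\label{sec:defs}

\subsection{Colorings of Rooted Graphs}

All graphs are finite, simple, and nonempty. A \emph{rooted graph} $G_*$
consists of a graph $G$ and a chosen vertex, its \emph{root}. We write
$G_*\cong H_*$ if some graph isomorphism from $G$ to $H$ sends root to root.
A coloring $\kappa$ of $V(G)$ is \emph{proper} if no edge has endpoints of the
same color, and its \emph{weight} is $\prod_{v\in V(G)}x_{\kappa(v)}$.

Let $X_G(x_1,\ldots,x_N)$ be the total weight of the proper colorings with
colors $1,\ldots,N$. Let $X_i(G_*;x_0,\ldots,x_N)$ be the total weight of the
proper colorings with colors $0,\ldots,N$ in which the root has color $i$, and
put
\[ X_{\neq 0}(G_*)=X_1(G_*)+\cdots+X_N(G_*). \]
These polynomials have integer coefficients and are homogeneous of degree
$|V(G)|$. Permuting colors preserves properness, so $X_G$ and
$X_{\neq 0}(G_*)$ are symmetric in $x_1,\ldots,x_N$. At $x_0=0$, the
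polynomial $X_{\neq 0}(G_*)$ reduces to $X_G$.

\subsection{Facts about Factorization}
\label{subsec:algebra}

We use the following standard results~\cite[\S III.6]{hungerford}.
Polynomial rings over $\Z$ and $\Q$ have unique factorization. By Gauss's
Lemma, a nonconstant irreducible element of $\Z[x_0,\ldots,x_N]$ remains
irreducible over $\Q$. Eisenstein's Criterion says that $h\in\Z[q]$ of degree
$n>0$ is irreducible over $\Q$ if there is a prime $p$ such that
$h\equiv cq^n\pmod p$ with $p\nmid c$, and $p^2\nmid h(0)$. Congruences
between polynomials are taken coefficientwise.

Recall also that the factors of a nonzero homogeneous polynomial are
homogeneous. Indeed, the highest and the lowest degrees of monomials both add
under multiplication.

\section{Irreducibility for Connected Graphs}
\label{sec:irred}

Our goal in this section is the first theorem of Loehr and Warrington.

\begin{theorem}\label{thm:irred}
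Let $G_*$ be a connected rooted graph. There exists $M$ such that the
following hold whenever $N\geq M$.
\\ (a) The polynomial $X_G(x_1,\ldots,x_N)$ is irreducible over $\Q$.
\\ (b) The polynomial $X_{\neq 0}(G_*;x_0,\ldots,x_N)$ is irreducible
over $\Q$.
\end{theorem}

Connectedness enters only through the following classical fact, whose usual
proof we include.

\begin{lemma}\label{lem:linear}
If $G$ has $n$ vertices, then $\chi_G(x)\in x\Z[x]$, and its coefficient of
$x$ is $(-1)^{n-1}a(G)$ with $a(G)\geq 0$. If $G$ is connected, then $a(G)>0$.
\end{lemma}
\begin{proof}
Use induction on the number of edges. With no edges, $\chi_G=x^n$. Otherwise,
choose an edge $e$, and let $G/e$ be the simple graph obtained by contracting
it. Sorting the proper colorings of $G-e$ by whether the ends of $e$ agree
gives $\chi_G=\chi_{G-e}-\chi_{G/e}$. Hence $\chi_G\in x\Z[x]$ and
$a(G)=a(G-e)+a(G/e)$. Finally, $G/e$ is connected if $G$ is.
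\end{proof}

In particular, $\chi_G(p)\equiv\pm a(G)p\pmod{p^2}$. So for a prime $p$,
\begin{equation}\label{eq:once}
 p\nmid a(G)\quad\text{implies}\quad p^2\nmid\chi_G(p).
\end{equation}

\subsection{A Criterion Based on Cyclic Shifts}

Fix an odd prime $p\leq N$. Let $\sigma$ be the automorphism of
$\Z[x_0,\ldots,x_N]$ that sends
$x_1\mapsto x_2\mapsto\cdots\mapsto x_p\mapsto x_1$ and fixes the other
variables. Let $\bu$ be the point where $x_1=\cdots=x_p=1$ and all other
variables are $0$.

\begin{lemma}\label{lem:shift}
Suppose $F\in\Z[x_0,\ldots,x_N]$ is homogeneous of degree $n$, where $0<n<p$.
If $\sigma F=F$ and $p^2\nmid F(\bu)$, then $F$ is irreducible over $\Q$.
\end{lemma}
\begin{proof}
Write $F=dA_1\cdots A_m$, where $d\in\Z$ and the $A_i$ are nonconstant
irreducible elements of $\Z[x_0,\ldots,x_N]$. By unique factorization,
$\sigma$ permutes the pairs $\{A_i,-A_i\}$. Every orbit of $\sigma$ has size
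$1$ or $p$, and there are at most $n<p$ pairs, so $\sigma A_i=\pm A_i$ for all
$i$. The sign is $+$ because $\sigma$ has odd order.

Now $A_i$ is homogeneous of degree strictly between $0$ and $p$, and
$A_i(\bu)$ is the sum of the coefficients of its monomials that involve only
$x_1,\ldots,x_p$. None of these monomials is a power of $x_1\cdots x_p$, so
none is fixed by $\sigma$. They therefore fall into orbits of size $p$, and
the coefficient is constant on each orbit. Thus $p$ divides every $A_i(\bu)$,
and $p^m$ divides $F(\bu)$. Hence $m=1$, and Gauss's Lemma finishes the proof.
\end{proof}

The bound on the degree cannot be relaxed, as $F=x_1\cdots x_p$ shows.

\subsection{Proof of Theorem~\ref{thm:irred}}

Since $a(G)\neq 0$, we can choose an odd prime $p>|V(G)|$ that does not divide
$a(G)$. Take $M=p$. For $N\geq M$, let $F$ be either polynomial in the theorem.
Then $F$ is homogeneous of degree $|V(G)|$, it is fixed by $\sigma$, and
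$F(\bu)=\chi_G(p)$. By~\eqref{eq:once} and Lemma~\ref{lem:shift}, $F$ is
irreducible over $\Q$. \qed

\subsection{The Number of Variables}

Loehr and Warrington remark that their proof gives an explicit value of $M$
in terms of the chromatic number. Although Theorem~\ref{thm:irred} is already
proved, we show that this value can also be obtained quickly. Here we use their
specialization, with a cyclic shift in place of their coefficient formula and
a comparison of degrees in place of their transfer lemmas.

\begin{prop}\label{prop:bound}
Let $k$ be the chromatic number of a connected graph $G$, and let $p$ be a
prime not dividing $a(G)\chi_G(k)$. Then Theorem~\ref{thm:irred} holds with
$M=k+p$.
\end{prop}
\begin{proof}
Let $n=|V(G)|$, let $N\geq k+p$, and let $F$ be either polynomial in the
theorem. Form $h\in\Z[q]$ from $F$ by setting $x_1,\ldots,x_p$ to $1$, the next
$k$ variables to $q$, and all others to $0$. Cyclically shifting the colors
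$1,\ldots,p$ preserves the contribution of each coloring to $h$, and it fixes
only the colorings that avoid these colors. So $h\equiv\chi_G(k)q^n\pmod p$,
while $h(0)=\chi_G(p)$. Thus $h$ has degree $n$, and it is irreducible
by~\eqref{eq:once} and Eisenstein's Criterion. If $F$ were a product of two
polynomials of degree less than $n$, the same would be true of $h$.
\end{proof}

\begin{example}
A tree with $n\geq 2$ vertices has $k=2$, $\chi_G(2)=2$, and $a(G)=1$, so
Proposition~\ref{prop:bound} gives $M=5$. For the complete graph $K_{p-1}$,
where $p$ is an odd prime, we have $a(G)=(p-2)!$, and our proof of
Theorem~\ref{thm:irred} gives $M=p$. This is optimal, since in $p-1$ variables
$X_G=(p-1)!\,x_1\cdots x_{p-1}$.
\end{example}

\section{Reconstruction of Rooted Trees}
\label{sec:trees}

We turn to the second theorem of Loehr and Warrington. For a rooted tree
$T_*$, put
\[ f(T_*)=X_0(T_*;q,q,1,1),\qquad g(T_*)=X_{\neq 0}(T_*;q,q,1,1). \]

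\begin{theorem}\label{thm:trees}
Let $T_*$ and $U_*$ be rooted trees, and let $N\geq 3$. Each of these
statements implies the others:
(a)~$T_*\cong U_*$;
(b)~$X_0(T_*;x_0,\ldots,x_N)=X_0(U_*;x_0,\ldots,x_N)$;
(c)~$f(T_*)=f(U_*)$.
\end{theorem}

\subsection{Two Identities}

The \emph{principal subtrees} $T_{1*},\ldots,T_{c*}$ of $T_*$ are the
components left after deleting the root, each rooted at its vertex adjacent to
the old root. The multiset of their isomorphism classes determines $T_*$ up to
isomorphism. For a polynomial $h$ of degree at most $n$, write
$\rev_n h=q^nh(1/q)$. The map $\rev_n$ is a linear involution. The first
identity below specializes the recursion of~\cite{heil-ji}
and~\cite[Proposition~6]{LW}.

\begin{prop}\label{prop:identities}
If $T_*$ has $n$ vertices and principal subtrees $T_{1*},\ldots,T_{c*}$, then
\begin{align}
 f(T_*)&=q\,g(T_{1*})\cdots g(T_{c*}),\label{eq:product}\\
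 g(T_*)&=f(T_*)+2\rev_n f(T_*).\label{eq:swap}
\end{align}
\end{prop}
\begin{proof}
Once the root has color $0$, the principal subtrees are colored independently,
subject to their roots avoiding color $0$. This gives~\eqref{eq:product}.
Next, $g(T_*)$ is the sum of $X_1(T_*)$, $X_2(T_*)$, and $X_3(T_*)$ at
$(q,q,1,1)$. Exchanging colors $0$ and $1$ shows that the first summand is
$f(T_*)$. Exchanging the pair of colors $\{0,1\}$ with $\{2,3\}$, in either of
the two ways, turns a weight $q^j$ into $q^{n-j}$. So each of the other two
summands is $\rev_n f(T_*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}}

Clearly (a) implies (b), and substituting $(q,q,1,1,0,\ldots,0)$ shows that
(b) implies (c). It remains to recover $T_*$ from $f(T_*)$.

We claim that if $T_*$ has $n$ vertices, then $g(T_*)$ is monic of degree $n$,
is congruent to $q^n$ modulo $2$, and has constant term $2$.
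By~\eqref{eq:product} and induction, $f(T_*)$ is monic of degree $n$, is
congruent to $q^n$ modulo $2$, and has constant term $0$. (For $n=1$,
equation~\eqref{eq:product} reads $f(T_*)=q$.) So $\rev_n f(T_*)$ has degree
less than $n$ and constant term $1$, and the claim follows
from~\eqref{eq:swap}. By Eisenstein's Criterion, every $g(T_*)$ is irreducible.

Hence the $g(T_{j*})$ are exactly the monic irreducible factors of $f(T_*)/q$,
counted with multiplicity. A factor of degree $m$ comes from a subtree with
$m$ vertices, and solving~\eqref{eq:swap} for that subtree gives
\begin{equation}\label{eq:invert}
 3f(T_{j*})=2\rev_m g(T_{j*})-g(T_{j*}).
\end{equation}
So $f(T_*)$ determines the multiset of polynomials $f(T_{j*})$, which is empty
when $n=1$. By induction on $n=\deg f(T_*)$, it determines the principal
subtrees up to isomorphism, and therefore it determines $T_*$. \qed

\begin{example}
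Suppose $f(T_*)=q^4+8q^3+14q^2+4q=q(q+2)(q^2+6q+2)$.
Formula~\eqref{eq:invert} turns the factor $q+2$ into $q$, which is the
polynomial of a single vertex. It turns $q^2+6q+2$ into $q(q+2)$, which is the
polynomial of a root with one leaf attached. So $T_*$ is a four-vertex path
rooted at an interior vertex.
\end{example}

\end{document}
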